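\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Branches of Binary Trees and Euler--Maclaurin Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The register function divides a binary tree into chains called branches. Hackl,
  Heuberger, and Prodinger found precise asymptotic expansions for the mean and the
  variance of the number of $r$-branches in a random tree of size $n$, and for the mean of
  the total number of branches. Their proofs use singularity analysis, Mellin asymptotics,
  and computer algebra.

  We obtain all three expansions by hand from the binomial theorem, one Gaussian
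  approximation, and the Euler--Maclaurin formula. For the total number of branches, the
  error term improves from $O(\log n/n)$ to $O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

A binary tree consists of a single leaf, or of an inner node carrying an ordered pair of
binary trees. Its size is the number of its inner nodes. There are
$C_n=\frac1{n+1}\binom{2n}{n}$ trees of size $n$, and each of them has $n+1$ leaves. The
Catalan numbers $C_n$ belong to the array of coefficients
\begin{equation}\label{eq:c}
  c_n(k)=[u^k]\,(v-2)(v+2)^n,\qquad v=u+u^{-1},
\end{equation}
since $c_n(0)=-2C_n$. We will see that the usual reduction of binary trees acts on this
array by doubling $k$.

Our goal is to turn this observation into a short proof of the main results of Hackl,
Heuberger, and Prodinger on branches, Theorems~1 and~2 of \cite{HHP16}, whose original
proofs appear in \cite{HHP18}. Their results on lattice paths are not treated here.

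Section~\ref{sec:reduction} expresses the first two moments of the number of $r$-branches
as sums of one explicit function over the multiples of $2^r$. In
Section~\ref{sec:r-branches}, the Euler--Maclaurin formula replaces each sum by an integral
and a few Taylor coefficients. The integrals, which are the laborious part, never have to
be evaluated: they can be read off from the case $r=0$, where we are counting leaves. In
Section~\ref{sec:all-branches}, the same estimate is summed over $r$.

No generating functions of trees, contour integrals, transfer theorems, or machine
computations are needed. Complex variables appear once, when the identity theorem is used
to determine the Fourier coefficients of a periodic function.

\section{Tree Reductions and a Doubling Identity}\label{sec:reduction}

We begin with the identity announced above. For $n\ge1$ and $j\ge0$, let
\[ \mu(n,j)=\binom{n-1}{2j}2^{n-1-2j}. \]

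\begin{proposition}\label{prop:doubling}
  For $n\ge1$ and $k\ge0$ we have $\sum_{j\ge0}\mu(n,j)\,c_j(k)=c_n(2k)$.
\end{proposition}
\begin{proof}
  Replacing $u$ by $u^2$ changes $v$ into $v^2-2$, so $c_j(k)=[u^{2k}](v^2-4)v^{2j}$. Odd
  powers of $v$ contain only odd powers of $u$. Hence the sum equals
  \[ [u^{2k}](v^2-4)\sum_{i=0}^{n-1}\binom{n-1}{i}2^{n-1-i}v^i
     =[u^{2k}](v^2-4)(v+2)^{n-1}=c_n(2k). \qedhere \]
\end{proof}

\begin{remark}
  The case $k=0$ is Touchard's identity. The proposition is a polynomial version of the
  fact, central to \cite{HHP16}, that $z\mapsto z^2/(1-2z)^2$ becomes $u\mapsto u^2$ under
  the substitution $z=u/(1+u)^2=1/(v+2)$.
\end{remark}

To connect this with trees, give every leaf the label $0$. An inner node receives the
larger of its children's labels if these differ, and their common label plus one otherwise.
The label of the root is the \emph{register function}, or Horton--Strahler number. It comes
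from hydrology, and its average was determined by Flajolet, Raoult, and
Vuillemin~\cite{FRV79} and by Kemp~\cite{Kemp79}. An \emph{$r$-branch} is a maximal chain of
nodes with label $r$. We write $X_r(t)$ for the number of $r$-branches of $t$; in
particular, $X_0(t)$ is the number of leaves.

If $t$ has positive size, its \emph{reduction} $\Phi(t)$ is obtained by deleting the leaves
and then contracting every node that has just one child left into that child. The following
facts are due to Yamamoto and Yamazaki~\cite{YY10}; we include the argument.

\begin{proposition}\label{prop:reduction}
  Let $n\ge1$ and let $t'$ be a tree of size $j$. Exactly $\mu(n,j)$ trees $t$ of size $n$
  satisfy $\Phi(t)=t'$, and for each of them $X_{r+1}(t)=X_r(t')$ for all $r\ge0$.
\end{proposition}
\begin{proof}
  Every such $t$ arises in exactly one way as follows. Attach two leaves to each leaf of
  $t'$. Then insert, directly above each of the $2j+1$ nodes of $t'$, a possibly empty chain
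  of new nodes, each carrying a leaf on its left or right. The $n-1-2j$ new nodes can be
  distributed in $\binom{n-1}{2j}$ ways, and each has two choices for its leaf.

  The first step raises all labels of $t'$ by one. An inserted node has one child with label
  $0$ and one with a positive label, which it repeats. So the insertions only lengthen the
  branches of positive label.
\end{proof}

From now on, all trees of size $n$ are equally likely, and $E_{n;r}$ and $V_{n;r}$ denote
the mean and the variance of $X_r$. We put $N=n+1$ and $w_n(k)=c_n(k)/C_n$. The formula for
the mean in the next proposition is equivalent to one that \cite{HHP16} obtains from
Cauchy's integral formula.

\begin{proposition}\label{prop:exact}
  For $n,r\ge0$ we have
  \begin{equation}\label{eq:exact}
    E_{n;r}=\sum_{\lambda\ge1}\lambda\,w_n(\lambda2^r),\qquad
    V_{n;r}+E_{n;r}^2=\sum_{\lambda\ge1}\frac{\lambda^3+2\lambda}{3}\,w_n(\lambda2^r),
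  \end{equation}
  and for integers $k\ge0$,
  \begin{equation}\label{eq:w}
    w_n(k)=\Big(\frac{4k^2}{N}-2\Big)p_N(k),\qquad
    p_N(k):=\frac{\binom{2N}{N+k}}{\binom{2N}{N}}=\prod_{j>N}\Big(1-\frac{k^2}{j^2}\Big).
  \end{equation}
\end{proposition}
\begin{proof}
  We show by induction on $r$ that the sums of $X_r$ and $X_r^2$ over all trees of size $n$
  are the right-hand sides of \eqref{eq:exact} with $c_n$ in place of $w_n$. Let
  $\beta(k)=[u^k](v+2)^n=\binom{2n}{n+k}$, so that
  $c_n(k)=\beta(k-1)-2\beta(k)+\beta(k+1)$. Summation by parts gives
  \[ \sum_{k\ge1}k\,c_n(k)=\beta(0)=NC_n,\qquad
     \sum_{k\ge1}\frac{k^3+2k}{3}\,c_n(k)=\beta(0)+\sum_{k\ge1}2k\beta(k)=N^2C_n, \]
  because $2k\beta(k)=(n+k)\beta(k)-(n+k+1)\beta(k+1)$ telescopes to
  $(n+1)\beta(1)=n\beta(0)$. This settles $r=0$. In the step from $r$ to $r+1$, both sides
  vanish for $n=0$. For $n\ge1$, both sides are obtained from those for $r$ by summing over
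  the sizes $j$ with weights $\mu(n,j)$, by Propositions~\ref{prop:reduction}
  and~\ref{prop:doubling}.

  Writing $v-2=(v+2)-4$ in \eqref{eq:c}, we find
  \[ c_n(k)=\binom{2N}{N+k}-4\binom{2N-2}{N-1+k}=\binom{2N}{N+k}\frac{2k^2-N}{N(2N-1)}, \]
  and $\binom{2N}{N}=2(2N-1)C_n$ yields the first part of \eqref{eq:w}. For $k\le N$, the
  product over $N<j\le L$ equals $p_N(k)/p_L(k)$, and $p_L(k)\to1$ as $L\to\infty$. For
  $k>N$, both $p_N(k)$ and the product vanish.
\end{proof}

\subsection{The number of $r$-branches}\label{sec:r-branches}

The leading terms of $E_{n;r}$ and $V_{n;r}$ go back to Moon~\cite{Moon80}; see also
\cite{YY10}. The following sharper result is Theorem~1 of \cite{HHP16}.

\begin{theorem}\label{thm:r}
  For fixed $r\in\N_0$ and $n\to\infty$,
  \begin{align*}
    E_{n;r}&=\frac{n}{4^r}+\frac16\Big(1+\frac5{4^r}\Big)
      +\frac1{20n}\Big(4^r-\frac1{4^r}\Big)
      +\frac1{12n^2}\Big(\frac{5\cdot16^r}{21}-\frac{7\cdot4^r}{10}
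      +\frac{97}{210\cdot4^r}\Big)+O(n^{-3}),\\
    V_{n;r}&=\frac{4^r-1}{3\cdot16^r}\,n-\frac{2\cdot16^r-25\cdot4^r+23}{90\cdot16^r}
      -\frac{13\cdot64^r-14\cdot16^r+7\cdot4^r-6}{420\cdot16^r\,n}+O(n^{-2}).
  \end{align*}
\end{theorem}

We approximate the binomial coefficients by Gaussians, following the classical method of
de~Bruijn, Knuth, and Rice~\cite{BKR72}. Only the shape of the approximation will matter.
Let $\G$ be the space of functions $f(x)=P(x^2)e^{-x^2}$, where $P$ is a polynomial of
degree at most $13$, and let $\|f\|$ be the largest modulus of a coefficient of $P$. Put
\[ W(x)=(4x^2-2)e^{-x^2},\qquad
   \sigma=\sum_{j>N}\frac1{j^2}=\frac1n-\frac3{2n^2}+O(n^{-3}). \]
The expansion of $\sigma$ follows by comparison with
$\sum_{j>N}(j^2-\frac14)^{-1}=(N+\frac12)^{-1}$.

\begin{proposition}\label{prop:gauss}
  For $n\ge1$ there are functions $W_n\in\G$ with $\|W_n-W\|=O(1/n)$ such that
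  \begin{equation}\label{eq:gauss}
    w_n(k)=W_n(x)+O(n^{-4}e^{-x^2/2}),\qquad x=k\sqrt\sigma,
  \end{equation}
  uniformly for integers $k\ge0$. Their Taylor series begin with
  \begin{equation}\label{eq:taylor}
    W_n(x)=-2+\Big(2+\frac4{N\sigma}\Big)x^2+\big(-5+O(1/n)\big)x^4+\cdots.
  \end{equation}
\end{proposition}
\begin{proof}
  For $k\le N/2$, the product in \eqref{eq:w} gives
  \[ p_N(k)=e^{-x^2-\eta},\qquad \eta=\sum_{m\ge2}\frac{k^{2m}}m\sum_{j>N}j^{-2m}. \]
  For fixed $m$, the $m$th term of $\eta$ is $x^{2m}$ times a positive coefficient of order
  $N^{1-m}$. Let the polynomial $\varepsilon=\varepsilon(x)$ be the sum of the terms with
  $m=2,3,4$. Then $\varepsilon\ge0$, and $0\le\eta-\varepsilon=O(N^{-4}x^{10})$ because
  $k^2/j^2\le1/4$. With $T=1-\varepsilon+\varepsilon^2/2-\varepsilon^3/6$ we have
  $e^{-\eta}=T+O(\varepsilon^4+\eta-\varepsilon)$, and therefore
  \[ p_N(k)=T(x)e^{-x^2}+O\big(N^{-4}(1+x)^{32}e^{-x^2}\big). \]
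  This also holds for $k>N/2$, since then $x^2\ge N/8$, while $0\le p_N(k)\le e^{-x^2}$ and
  $T(x)=O((1+x)^{24})$. Hence \eqref{eq:gauss} holds with
  \[ W_n(x)=\Big(\frac{4x^2}{N\sigma}-2\Big)T(x)e^{-x^2}. \]
  The remaining claims follow because $N\sigma=1+O(1/n)$, and because $T-1$ is divisible by
  $x^4$ and has coefficients $O(1/n)$.
\end{proof}

Comparison with an integral shows that
\begin{equation}\label{eq:crude}
  \sum_{\lambda\ge1}\lambda^\ell e^{-\lambda^2h^2/2}=O(h^{-\ell-1})
  \qquad(h>0,\ \ell\in\{1,3\}).
\end{equation}
For precise estimates we use the Euler--Maclaurin formula in the following form (see
\cite[Section~9.5]{GKP94}, and \cite{Zagier06} for its application to sums of this kind).
If $F(x)=F_1x+F_3x^3+F_5x^5+\cdots$ is an odd polynomial times $e^{-x^2}$, then for $h>0$
\[ \sum_{\lambda\ge1}F(\lambda h)=\frac1h\int_0^\infty F(x)\,dx-\frac{F_1h}{12}
   +\frac{F_3h^3}{120}-\frac{F_5h^5}{252}+O\Big(h^7\int_0^\infty|F^{(8)}(x)|\,dx\Big). \]
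Taking $F=xf$ and $F=x^3f$ for $f(x)=f_0+f_2x^2+f_4x^4+\cdots$ in $\G$, we get
\begin{align}
  \sum_{\lambda\ge1}\lambda f(\lambda h)&=\frac1{h^2}\int_0^\infty xf(x)\,dx-\frac{f_0}{12}
    +\frac{f_2h^2}{120}-\frac{f_4h^4}{252}+O(\|f\|h^6),\label{eq:em1}\\
  \sum_{\lambda\ge1}\lambda^3f(\lambda h)&=\frac1{h^4}\int_0^\infty x^3f(x)\,dx
    +\frac{f_0}{120}-\frac{f_2h^2}{252}+O(\|f\|h^4).\label{eq:em3}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
  Let $Q=4^r$ and $h=2^r\sqrt\sigma$. By \eqref{eq:gauss} and \eqref{eq:crude}, replacing
  $w_n(\lambda2^r)$ by $W_n(\lambda h)$ in \eqref{eq:exact} changes the first sum by
  $O(n^{-3})$ and the second by $O(n^{-2})$. For $f=W_n$, equation \eqref{eq:taylor} gives
  \[ f_0=-2,\qquad f_2\sigma=2\sigma+\frac4N=\frac6n-\frac7{n^2}+O(n^{-3}),\qquad
     f_4\sigma^2=-\frac5{n^2}+O(n^{-3}). \]
  Thus \eqref{eq:em1} reads
  \[ E_{n;r}=\frac{A_n}{Q}+\frac16+aQ+bQ^2+O(n^{-3}),\qquad
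     a=\frac1{20n}-\frac7{120n^2},\quad b=\frac5{252n^2}, \]
  where $A_n=\sigma^{-1}\int_0^\infty xW_n(x)\,dx$ does not depend on $r$. As
  $E_{n;0}=n+1$, we must have
  \begin{equation}\label{eq:A}
    A_n=n+\frac56-a-b+O(n^{-3})=n+\frac56-\frac1{20n}+\frac{97}{2520n^2}+O(n^{-3}).
  \end{equation}
  This proves the expansion of the mean.

  By \eqref{eq:exact}, the variance is $V_{n;r}=\frac13S+\frac19-(E_{n;r}-\frac13)^2$, where
  $S=\sum_{\lambda\ge1}\lambda^3w_n(\lambda2^r)$. From \eqref{eq:em3} and the expansion of
  the mean we obtain
  \begin{align*}
    S&=\frac{A_n'}{Q^2}-\frac1{60}-\frac{Q}{42n}+O(n^{-2}),\\
    \Big(E_{n;r}-\frac13\Big)^2&=\frac{A_n^2}{Q^2}-\frac{A_n}{3Q}+\frac1{36}+2aA_n
      +\Big(2bA_n-\frac a3\Big)Q+O(n^{-2}),
  \end{align*}
  with $A_n'$ independent of $r$. Up to $O(n^{-2})$, we have
  $2aA_n=\frac1{10}-\frac1{30n}$ and $2bA_n=\frac5{126n}$. Therefore
  \[ V_{n;r}=\frac{A_n'/3-A_n^2}{Q^2}+\frac{A_n}{3Q}-\frac1{45}+\frac1{30n}
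     -\frac{13Q}{420n}+O(n^{-2}). \]
  This time the unknown coefficient is fixed by $V_{n;0}=0$, which leaves
  \[ V_{n;r}=\frac{A_n}3\Big(\frac1Q-\frac1{Q^2}\Big)
     -\Big(\frac1{45}-\frac1{30n}\Big)\Big(1-\frac1{Q^2}\Big)
     -\frac{13}{420n}\Big(Q-\frac1{Q^2}\Big)+O(n^{-2}). \]
  Inserting \eqref{eq:A} gives the claim.
\end{proof}

\subsection{Branches of all orders}\label{sec:all-branches}

We turn to the expected total number of branches, $E_n=\sum_{r\ge0}E_{n;r}$. Theorem~2 of
\cite{HHP16} is the following statement with the error term $O(\log n/n)$. Its authors
mention that one could start from binomial sums, as in \cite{FRV79,Kemp79}, but they
instead combine Mellin asymptotics with singularity analysis. For us, the necessary
approximation is already in place, because Proposition~\ref{prop:gauss} is uniform in $k$.

\begin{theorem}\label{thm:all}
  Let $\chi_k=2\pi ik/\log2$, and let $\gamma$ be Euler's constant. As $n\to\infty$,
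  \[ E_n=\frac{4n}3+\frac16\log_4n-\frac{2\zeta'(-1)}{\log2}-\frac{\gamma}{12\log2}
     -\frac1{6\log2}+\frac{43}{36}+\delta(\log_4n)+O\Big(\frac1n\Big), \]
  where $\delta$ is the $1$-periodic function of mean zero given by
  \[ \delta(x)=\frac1{\log2}\sum_{k\ne0}\Gamma\Big(\frac{\chi_k}2\Big)\zeta(\chi_k-1)
     (\chi_k-1)e^{2\pi ikx}. \]
\end{theorem}
\begin{proof}
  For $f\in\G$, let
  \[ D_f(h)=\sum_{\lambda\ge1}\lambda f(\lambda h)-\frac1{h^2}\int_0^\infty xf(x)\,dx. \]
  By \eqref{eq:em1} and \eqref{eq:crude},
  \begin{equation}\label{eq:D}
    D_f(h)=-\frac{f(0)}{12}+O(\|f\|h^2)\quad(h\le1),\qquad
    D_f(h)=O(\|f\|h^{-2})\quad(h\ge1).
  \end{equation}
  Equations \eqref{eq:exact}, \eqref{eq:gauss}, and \eqref{eq:crude} show that, uniformly in
  $r$,
  \[ E_{n;r}=\frac{A_n}{4^r}+D_{W_n}(2^r\sqrt\sigma)+O(n^{-3}4^{-r}). \]
  The function $W_n-W$ vanishes at $0$ and has norm $O(1/n)$. So \eqref{eq:D} gives
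  $D_{W_n}(h)-D_W(h)=O(n^{-1}\min\{h^2,h^{-2}\})$, and the sum of these errors over the
  geometric progression $h=2^r\sqrt\sigma$ is $O(1/n)$. Hence
  \begin{equation}\label{eq:En}
    E_n=\frac43A_n+\sum_{r\ge0}D_W(2^r\sqrt\sigma)+O(1/n).
  \end{equation}

  Next, consider the continuous function $K(y)=\sum_{r\ge0}D_W(2^{r-y})-y/6$ for $y\ge0$. By
  \eqref{eq:D},
  \[ K(y+1)-K(y)=D_W(2^{-y-1})-\tfrac16=O(4^{-y}). \]
  Thus $K(y+m)$ converges uniformly, as the integer $m$ tends to infinity, to a continuous
  $1$-periodic function $\Psi(y)$, and $K(y)=\Psi(y)+O(4^{-y})$. With \eqref{eq:A}, equation
  \eqref{eq:En} becomes
  \begin{equation}\label{eq:En2}
    E_n=\frac{4n}3+\frac{10}9+\frac y6+\Psi(y)+O(1/n),\qquad
    y=\log_4\frac1\sigma=\log_4n+O(1/n).
  \end{equation}

  It remains to find the Fourier coefficients $\psi_k=\int_0^1\Psi(y)e^{-2\pi iky}\,dy$. To
  this end we evaluate one integral in two ways. Let
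  $G(h)=\sum_{r\ge0}\sum_{\lambda\ge1}\lambda W(\lambda2^rh)$. For $\Re s>2$ we have
  $\int_0^\infty W(x)x^{s-1}\,dx=(s-1)\Gamma(s/2)$, and termwise integration gives
  \[ (1-2^{-s})\int_0^\infty G(h)h^{s-1}\,dh=\zeta(s-1)(s-1)\Gamma(s/2)=:M(s). \]
  On the other hand, $G(h)=O(e^{-h^2/2})$ for $h\ge1$, and since
  $\int_0^\infty xW(x)\,dx=1$,
  \[ G(2^{-y})=\frac43\,4^y+\frac y6+\Psi(y)+O(4^{-y})\qquad(y\ge0). \]
  Splitting the integral at $h=1$ and substituting $h=2^{-y}$ on $(0,1]$, we obtain
  \begin{equation}\label{eq:M}
    M(s)=\log2\int_0^1\Psi(y)2^{-sy}\,dy
      +(1-2^{-s})\Big(\frac4{3(s-2)}+\frac1{6s^2\log2}+H(s)\Big),
  \end{equation}
  where $H$ is holomorphic for $\Re s>-2$. By the identity theorem, \eqref{eq:M} holds
  throughout this half-plane, as an equality of meromorphic functions.

  At $s=\chi_k$ with $k\ne0$, the factor $1-2^{-s}$ vanishes, so $\psi_k=M(\chi_k)/\log2$.
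  At $s=0$, the values $\zeta(-1)=-\frac1{12}$ and $\Gamma(s/2)=2/s-\gamma+O(s)$ turn
  \eqref{eq:M} into
  \[ \frac1{6s}-2\zeta'(-1)-\frac\gamma{12}-\frac16
     =\psi_0\log2+\frac1{6s}-\frac{\log2}{12}+O(s), \]
  whence $\psi_0=\frac1{12}-\big(2\zeta'(-1)+\frac\gamma{12}+\frac16\big)/\log2$.

  Along vertical lines, $\Gamma$ decays exponentially and $\zeta$ grows at most
  polynomially. So the $\psi_k$ decay exponentially, $\Psi=\psi_0+\delta$, and $\Psi$ is
  smooth. We may therefore replace $y$ by $\log_4n$ in \eqref{eq:En2} at a cost of $O(1/n)$.
  As $\frac{10}9+\frac1{12}=\frac{43}{36}$, the theorem follows.
\end{proof}

\begin{remark}
  The sum $G$ is a harmonic sum, and \eqref{eq:M} is an instance of the direct mapping
  property of Mellin transforms described by Flajolet, Gourdon, and Dumas~\cite{FGD95}. No
  inversion is required, because the existence of the fluctuation is established before its
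  coefficients are computed. The factor $\log n$ disappears from the error term because
  $W_n(0)=W(0)$ holds exactly.
\end{remark}

\end{document}
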